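\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\mult}{\operatorname{mult}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Elliptic structures on quasismooth three-dimensional Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every quasismooth terminal hypersurface of degree $\sum a_i$ in
$\PP(1,a_1,a_2,a_3,a_4)$ we find all its birational transformations into
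elliptic fibrations. No generality assumption is made.
\end{abstract}

\maketitle

\section{Introduction.}

Let $X\subset\PP(1,a_1,a_2,a_3,a_4)$ be a complex quasismooth hypersurface of
degree $d=\sum a_i$ with terminal singularities, where
$a_1\le\dots\le a_4$. These Fano threefolds form $95$ families, and $n$ denotes
the number of the family in \cite{IF}. The coordinates are $x,y,z,t,w$, the
equation of $X$ is $F=0$, and $\mu\in F$ means that the monomial $\mu$ occurs in
$F$. The next result is due to \cite{CPR} for general $X$, and to
\cite[Main Theorem and \S1.2]{CP17} for all $X$.

\begin{theorem}\label{rigid}
The threefold $X$ is birationally rigid. Every mobile linear system on $X$ is
mapped by an element of $\mathrm{Bir}(X)$ to a system $\M\subset|-kK_X|$ such
that $(X,\frac1k\M)$ is canonical.
\end{theorem}

An \emph{elliptic structure} on $X$ is a dominant rational map to a surface whose
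general fiber is birational to an elliptic curve. Cheltsov \cite{Ch07}
classified elliptic structures on a \emph{general} member of each family,
extending \cite{CP06,Ry06}. Much less is known about special members. Cheltsov
and Tschinkel \cite{CT} recently proved that no member of the families
$75,84,87,93$ has an elliptic structure, as was known for $n=3$. They also found
one on special members of the family $60$, and remarked that it is essentially
unique.

We first list some elliptic structures. In each example the generic fiber, in the
chart $x=1$, is a plane curve of degree at most $3$, or of degree at most $4$ for
the weights $(1,2)$. Such a curve is birational to an elliptic curve unless its
components are rational, which Theorem~\ref{rigid} forbids.

\begin{example}\label{ex:line}
Let $n\in\{1,2\}$. There are coordinates in which $X$ contains the line
$x=y=z=0$. For any such choice put $\xi=(x:y:z)$.
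\end{example}

\begin{example}\label{ex:main}
Let $n\notin\{1,2,3,7,11,19,60,75,84,87,93\}$. Then $d<4a_3$ or
$d<\min\{5a_3,3a_3+a_4,a_3+2a_4\}$. Put $\xi=(x:y:z)$.
\end{example}

\begin{example}\label{ex:table}
Suppose that in some coordinates $F$ contains a monomial $s^m\tau$ from the first
column below, and no other monomial divisible by $s^m$. Suppose that $n$ and $F$
are as in the same row. Put $\xi=(x:y:\tau)$.
$$
\begin{array}{c|l|l}
s^m\tau&\text{no further condition}&\text{one further condition}\\ \hline
z^3t&n=7,9,19,20,36,49&\\
z^4t&n=11,30,51,64&n=13,32\ \text{and}\ z^3w\notin F\\
w^2t&n=7,17,44&n=9,23,40,60\ \text{and}\ z^3w\notin F\\
z^3w&n=26&n=12,23,39\ \text{and}\ z^2t^2\notin F\\
t^2w&n=31&n=20\ \text{and}\ z^3t\notin F
\end{array}
$$
\end{example}

\begin{example}\label{ex:sporadic}
Let either $n=23$, $m=3$ and $z^3w,z^2t^2\notin F$, or $n=52$, $m=4$ and
$z^3t^2\notin F$. Thus $X$ is $X_{14}\subset\PP(1,2,3,4,5)$ or
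$X_{22}\subset\PP(1,2,4,5,11)$. Write $F=z^mh+F_1$ with $\deg_zF_1<m$. By
quasismoothness along the line $x=y=w=0$, we have $h=yz+xt+\cdots$ after scaling.
Put $\xi=(x:y:h)$. Eliminating $t$, we get a fiber of the required kind in the
variables $z,w$. Note that $h$ is not a coordinate.
\end{example}

The further conditions in these examples are compatible with quasismoothness, by
Bertini's theorem. For instance, for $n=52$ one can take a general combination of
$w^2$, $z^5y$, $z^4tx$, $t^4y$, $y^{11}$, $x^{22}$. Our result is that the list
is complete.

\begin{theorem}\label{main}
Let $X$ be any quasismooth member of any of the $95$ families, and let $\rho$ be
an elliptic structure on $X$. Then $\rho\circ\sigma=\phi\circ\xi$, where
$\sigma\in\mathrm{Bir}(X)$, the map $\phi$ is birational, and $\xi$ is one of
the maps in Examples~\ref{ex:line}--\ref{ex:sporadic}.
\end{theorem}

\begin{corollary}
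The threefold $X$ has an elliptic structure if and only if either
$n\notin\{3,60,75,84,87,93\}$, or $n=60$ and $z^3w\notin F$.
\end{corollary}

\begin{corollary}
In the $66$ families that occur in Example~\ref{ex:main} but not in
Examples~\ref{ex:table} and~\ref{ex:sporadic}, every quasismooth member has
exactly one elliptic structure up to birational transformations of $X$ and of
the base.
\end{corollary}

Sections~\ref{s:pre} and~\ref{s:start} follow the method of \cite{CPR,Ch07}: we
attach to $\rho$ a canonical mobile pair and a graded ring $R$. In
Section~\ref{s:linear} we show that $R$ contains all linear forms. The analysis of
base curves in \cite{Ch07} depends on the generality of $X$. We replace it by a
bound for the degrees of the first elements of $R$, which comes from Kodaira's
list of fibers if $a_1=1$ (Section~\ref{s:one}) and from the Riemann--Roch
formula if $a_1\ge2$ (Sections~\ref{s:RR} and~\ref{s:two}).

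\section{Preliminaries.}\label{s:pre}

Put $A=-K_X$, so that $A^3=d/(a_1a_2a_3a_4)$, and $\deg\Lambda=A\cdot\Lambda$ for
a curve $\Lambda$. We write $a_u$ for the weight of a coordinate $u$, $P_u$ for
its coordinate point, and $L_{tw}$ for the line $x=y=z=0$. The words \emph{by the
list} refer to a direct check of the weights in \cite{IF}. By the list, every
singular point of index $r$ satisfies
\begin{equation}\label{rA}
rA^3\le1\ \text{if}\ a_1\ge2,\qquad rA^3\le2\ \text{if}\ a_2\ge2,
\end{equation}
and $L_{tw}\subset X$ is possible only for
$n=1,2,5,7,12,13,20,25,31,33,38,58$.

Let $P$ be a singular point of index $r$. Three coordinates $\zeta,u,v$, with
$a_\zeta\equiv1$ and $a_u+a_v\equiv0\pmod r$, are orbifold coordinates at $P$.
After a coordinate change the other two, $s$ and $\tau$, satisfy one of the
following conditions.
\begin{itemize}
\item $P=P_s$, $a_s=r$, and the only monomial of $F$ that is linear in
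$\zeta,u,v,\tau$ is $s^m\tau$. Then we call $P$ a \emph{vertex} and $\tau$ the
\emph{tangent coordinate}.
\item $s\tau\ne0$ at $P$, and $\mathrm{lcm}(a_s,a_\tau)\ge12$. By the list,
$r\max(a_u,a_v)A^3$ is then at most $2$, and at most $1$ if $a_1\ge2$.
\end{itemize}
We take $\zeta=x$, unless $a_1\ge2$ and $\tau=x$. If $a_1=1$, we can take either
$u=y$ (\emph{type A}) or else $\tau=y$ (\emph{type B}).

\begin{lemma}\label{witness}
If $P$ is a vertex, then $F$ contains a monomial $s^eu^\beta$, $s^eu^\beta v$ or
$s^eu^\beta\zeta$ with $\beta\ge1$. We call it a \emph{$u$-monomial}.
\end{lemma}

\begin{proof}
Otherwise $F$, $F_v$ and $F_\zeta$ vanish on the line $\zeta=v=\tau=0$, and $X$
is not quasismooth at a zero of $F_\tau$ on this line.
\end{proof}

For a positive $\theta\in\frac1r\mathbb{Z}\setminus\mathbb{Z}$, put
$\varphi=\{\theta a_u\}$ and $\varphi'=1-\varphi$. Let $\nu=\nu_\theta$ be the
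monomial valuation in $\zeta,u,v$ with weights $(\theta,\varphi,\varphi')$. Its
discrepancy is $\theta$. The $\nu_\theta$ with $\theta<1$ do not depend on the
coordinates, and they are all the divisors over $P$ of discrepancy less than $1$.
For a form $g$ define the integer
$$
p(g)=\theta\deg g-\nu(g).
$$
Thus $p(s)=\theta a_s$, $p(\zeta)=\theta(a_\zeta-1)$,
$p(u)=\lfloor\theta a_u\rfloor$ and $p(v)=\lfloor\theta a_v\rfloor$. Let $\ini g$
be the sum of the terms of the polynomial $g$ of least valuation.

At a vertex, $\nu(\tau)$ is the least valuation of a monomial of $F|_{\tau=0}$.
Hence $\ini F$ is a power of $s$ times an irreducible polynomial
$$
G=s^l\tau+G_0(s,\zeta,u,v),
$$
where $s\nmid G_0$, and $G_0$ has order at least $2$ in $\zeta,u,v$. If $l=0$,
replacing $\tau$ by $G$ increases $\nu(\tau)$. So we always assume that $l\ge1$,
and then $\deg G\ge r+a_\tau$. If $P$ is not a vertex, let $G$ be the irreducible
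binomial in $s,\tau$ that vanishes at $P$; then $\deg G\ge12$.

\begin{lemma}\label{initial}
\begin{enumerate}
\item Every $\mu\in F$ satisfies $p(\mu)\le1+p(xyztw)$.
\item If $p(g)\le0$ and $G\nmid\ini g$, then $p(\mu)\le0$ for all monomials $\mu$
of $g$.
\item If $G=\ini F$, then every non-zero form on $X$ is represented by a
polynomial $g$ with $G\nmid\ini g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p(\mu)\le\theta d-\nu(\tau)=1+p(xyztw)$. In the graded ring of $\nu$ the
classes of $s,\zeta,u,v$ are algebraically independent, so $G$ generates the
relations between the classes of the five coordinates. This gives (2). For (3),
subtract multiples of $F$.
\end{proof}

Suppose now that $a_1=1$. Let $S\subset X$ be a general surface $y=\lambda x$, and
let $\Gamma=\sum m_j\Gamma_j$ be the divisor $x=0$ on $S$. It is the plane curve
$\bar F=0$, where $\bar F=F(0,0,z,t,w)$. Let $d_j$ be the degree of the equation
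of $\Gamma_j$.

\begin{lemma}\label{pencil}
The surface $S$ is a Du Val K3 surface. It is quasismooth except for points of
type $\mathbb{A}_{m_j-1}$ on the multiple components $\Gamma_j$. If
$\LL\equiv\sum t_jm_j\Gamma_j$ is nef, then
$$
(m_1d_1-1)t_j\le m_1d_1t_1,\qquad
(m_1d_1-1)\,\LL\cdot\Gamma_1\le(d-1)t_1\deg\Gamma_1 .
$$
Equality in the second formula implies $\LL\cdot\Gamma_j=0$ for $j\ne1$.
\end{lemma}

\begin{proof}
The forms $F_x,F_y$ have no common zeros on the singular locus of $\Gamma$. So $S$
is quasismooth at any prescribed finite set of points, and $F_x+\lambda F_y$ has
simple zeros on a multiple component. This gives the first two claims. Where two
components meet, $S$ projects locally isomorphically to the plane. Hence
$\Gamma_i\cdot\Gamma_j=d_i\deg\Gamma_j$ for $i\ne j$, and
$$
\LL\cdot\Gamma_j=\big(\Xi-(d-1)t_j\big)\deg\Gamma_j,\qquad\Xi=\sum m_id_it_i .
$$
Thus $t_j\le\Xi/(d-1)$. Substituting this into $\Xi$ for $j\ne1$, we get
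$(m_1d_1-1)\Xi\le(d-1)m_1d_1t_1$, which implies the rest.
\end{proof}

\section{Beginning of classification.}\label{s:start}

Let $\rho$ be an elliptic structure. Its base is rational, so we take it to be
$\PP^2$. Let $K\subset\CC(X)$ be the function field of the base; it is
algebraically closed in $\CC(X)$. By Theorem~\ref{rigid} we may assume that
$\rho$ is given by a system $\M_0\subset|k_0A|$ with $(X,\frac1{k_0}\M_0)$
canonical.

Let $C$ be a general fiber of a resolution of $\rho$. An exceptional divisor $E$
over $X$, with valuation $\nu_E$ and discrepancy $a_E$, is \emph{horizontal} if
$E\cdot C>0$. The canonical class has degree $0$ on $C$. Hence horizontal divisors
are crepant for our pair, and $\deg C=\sum a_EE\cdot C$. Let $R_m$ be the space of
forms $g$ of degree $m$ on $X$ such that $\nu_E(g)\ge ma_E$ for all horizontal
$E$, and let $R=\bigoplus R_m$. The proper transform of the divisor of any form $g$
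meets $C$ with multiplicity
\begin{equation}\label{balance}
\sum\big(a_E\deg g-\nu_E(g)\big)E\cdot C\ge0 .
\end{equation}
So a non-zero $g\in R_m$ has $\nu_E(g)=ma_E$ for all horizontal $E$, and ratios of
elements of $R_m$ lie in $K$. If $x\in R$, then $g\in R_m$ if and only if
$g/x^m\in K$.

If $k_0\mid k$, the system $\M=|R_k|$ is mobile and $(X,\frac1k\M)$ is canonical.
Its finite set $\Sigma$ of crepant divisors contains the horizontal ones, and can
only decrease when $k$ is replaced by a multiple. Choose $k$ so that $\Sigma$ is
minimal. Then
\begin{equation}\label{ring}
R_m=\{g\ :\ \nu_E(g)\ge ma_E\ \text{for all}\ E\in\Sigma\}.
\end{equation}
Put $Z=\frac1{k^2}M_1\cdot M_2$ for general $M_i\in\M$. This cycle has degree
$A^3$ and contains a general fiber $C$.

For general $X$ the following lemma goes back to \cite{Ry09,Ch07}. Its proof uses
only that $\M$ defines $\rho$ and that the pair is canonical.

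\begin{lemma}\label{curves}
If $\mult_\Lambda\M=k$ for a curve $\Lambda$, then $a_2=1$, in suitable
coordinates $\Lambda=L_{tw}$, and $\rho$ is the projection $(x:y:z)$.
\end{lemma}

\begin{proof}
We have $\deg\Lambda<A^3$. We claim that $\Lambda$ is a complete intersection in
the ambient space, or a twisted cubic with $n=1$. This is clear for $n=1,3$, and
for curves on which two coordinates vanish. For $n=2$, the image of $\Lambda$ in
$\PP^3$ is a point, a line or a conic, and in the last case $w$ is a quadratic
form on $\Lambda$.

Let $n\ge4$, $\Lambda\ne L_{tw}$, and $\psi=(x:y:z)$. If $\psi(\Lambda)$ is a
curve, then $\deg\Lambda\ge1/(a_1a_2)$, so $n\in\{4,5,7\}$. Then the bound
$\deg\Lambda<A^3$ forces $\Lambda$ to miss $L_{tw}$ and to map isomorphically onto
a line, say $y=0$. So $t$ and $w$ are polynomials in $x,z$ on $\Lambda$.

If $\psi(\Lambda)$ is a point, then two suitable coordinates vanish on $\Lambda$,
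unless $x=y^{a_2}-cz^{a_1}=0$ on $\Lambda$ with $c\ne0$ and $a_1\nmid a_2$. In that
case, intersecting with $y=0$ gives $\deg\Lambda\ge1/(r\gcd(a_1,a_2))$, where $r$
is the index of a point of $X$. This is at least $A^3$ by the list. The claim is
proved.

Let $\Lambda$ have equations of degrees $e_1\le e_2\le e_3$. Then $e_1e_2e_3<d$.
On the orbifold $X$ the curve $\Lambda$ is a local complete intersection with
normal bundle of degree $(\sum e_i-d)\deg\Lambda$. Let $D$ be the exceptional
divisor of its blow up. Then $e_3A-D$ is nef, and
$$
(e_3A-D)(A-D)^2=\frac{e_3\big(d-e_1e_2(d+2-e_1-e_2)\big)}{a_1a_2a_3a_4}\le0 .
$$
Hence $(e_3A-D)\cdot C=0$. Since $(A-D)\cdot C\ge0$, we get $e_3=1$, and the
projection from $\Lambda$ contracts $C$. For a twisted cubic, $2A-D$ is nef and
$(2A-D)(A-D)^2=-3$, which is absurd.
\end{proof}

The projections in Lemma~\ref{curves} are those of Example~\ref{ex:line}, or of
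Example~\ref{ex:main} with $n=5$. \emph{From now on we assume that no
$\rho\circ\sigma$ is such a projection.}

\begin{lemma}
No divisor in $\Sigma$ is centered at a smooth point.
\end{lemma}

\begin{proof}
Let $P$ be such a center. Then $\mult_P\M>k$, and $\mult_PZ\ge4$ by \cite{Co}.
Suppose that $P$ is an isolated common zero of some forms of degree at most $N$.
Then $N\deg\Lambda\ge\mult_P\Lambda$ for every curve $\Lambda$, strictly for $C$.
So $NA^3>4$.

If $P\notin L_{tw}$, binomials give $N=a_2a_4$, and $N=a_2a_3$ if $w^2\in F$. If
$P\in L_{tw}$, which we may assume for $n=2$, take $N=a_3a_4$ if $L_{tw}\subset X$
and $N=a_2$ otherwise. By the list, we are left with $P\in L=L_{tw}\subset X$ and
$n\in\{2,5,12,13,20,25\}$.

A general $S\in|A|$ containing $L$ is quasismooth along $L$; for $a_2\ge2$ this
holds because $w^2z\in F$ or $t^3z\in F$. So $L^2=-(a_3+a_4)/(a_3a_4)$ on $S$.
Write $\frac1k\M|_S=\gamma L+\LL$, where $\gamma<1$. This pair is not klt at $P$.
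By inversion of adjunction,
$$
1\le\LL\cdot L=\frac{1+\gamma(a_3+a_4)}{a_3a_4},
$$
which gives $n=2$. Then $\LL$ is mobile and
$\LL^2=\frac12(1-\gamma)(5+3\gamma)<4(1-\gamma)$. This contradicts
\cite[Theorem~3.1]{Co}.
\end{proof}

So every $E\in\Sigma$ is centered at a singular point $P$. Put $\theta=a_E$, and
define $0<\alpha<r$ by $\alpha a_u\equiv1\pmod r$. The next lemma refines
\cite[Lemma~2.3]{Ch07}.

\begin{lemma}\label{local}
We have $\nu_{1/r}\in\Sigma$. If $\theta<1$, then $\nu_E=\nu_\theta$. Otherwise
$\theta\notin\mathbb{Z}$, and the following hold.
\begin{enumerate}
\item The valuation $\nu_E$ is monomial with weights $(\theta,\varphi,\varphi')$
in a new orbifold coordinate $\zeta'$ and two of $\zeta,u,v$. If
$\nu_E(\zeta)\ge\theta$, then $\nu_E=\nu_\theta$.
\item The divisor $E^-$ with weights $(\theta-1,\varphi,\varphi')$ lies in
$\Sigma$, and a general $M\in\M$ has leading form $\zeta'^k$ at $E^-$.
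\item If $\theta<2$, then $\zeta'$ is a combination of those of $\zeta$,
$u^\alpha$, $v^{r-\alpha}$ that have weight $\theta-1$ at $E^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Ka}, if the center of a crepant divisor contains a terminal quotient
point, then the Kawamata blow up of this point is crepant. Perform such blow ups
as long as possible. They extract divisors $\nu_{i/r}$ with $i<r$.

If $E$ is not among them, its center lies in some $D\cong\PP(1,a,b)$ at the moment
when $D$ is extracted, and is not a singular point of the threefold. We have
$\M|_D\equiv\mathcal{O}(k)$. So $\M$ has multiplicity at most $k$ at the smooth
points of the threefold on $D$, and the center is a curve $L$. Then
$L\in|\mathcal{O}(1)|$ and $\M|_D=kL$.

Thus the leading form of $M$ at $D=\nu_{i/r}$ is $\zeta'^k$, with $\zeta'$ as in
(3). Some monomial of $M$ has $\nu_{1/r}=k/r$. It occurs in $\zeta'^k$, because
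$\nu_{i/r}\le i\nu_{1/r}$. So $\zeta'$ has a linear term and is a coordinate.

The divisor $E$ is obtained by repeatedly blowing up generic points of curves of
multiplicity $k$ that dominate $L$. Each step raises the weight of $\zeta'$ by
$1$. The new leading form of $M$ is monic of degree $k$ in $\zeta'$. So if there
is a further step, this form is $(\zeta'+g(u,v))^k$, and we replace $\zeta'$ by
$\zeta'+g$.
\end{proof}

Put $\epsilon=rA^3\varphi\varphi'/\theta$. Call a form $g$ \emph{heavy} if
$\nu_E(g)\ge\epsilon\deg g$. For example, $v$ is heavy if
$ra_vA^3\varphi\le\theta$. Intersections with $E$ are taken on the corresponding
weighted blow up.

\begin{lemma}\label{heavy}
Suppose that $\epsilon<\theta$, which holds if $\theta>1$. Then some component
$\Lambda$ of $Z$ satisfies $\deg\Lambda<\epsilon E\cdot\Lambda$. It contains $P$,
and every heavy form vanishes on it.
\end{lemma}

\begin{proof}
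The proper transform of $Z$ satisfies
$E\cdot Z\ge\theta^2E^3=\theta/(r\varphi\varphi')$, so
$\deg Z\le\epsilon E\cdot Z$. But $\deg C>\epsilon E\cdot C$, since
$\deg C\ge\theta E\cdot C$.
\end{proof}

\section{Linear forms.}\label{s:linear}

\begin{proposition}\label{linear}
The ring $R$ contains all linear forms, and every horizontal divisor is some
$\nu_\theta$. Moreover, $\theta<1$ if $a_1=1$, or $r\le4$, or $\tau=x$.
\end{proposition}

Call $E\in\Sigma$ \emph{bad} if $\nu_E(\ell)<a_E$ for some linear form $\ell$. Bad
divisors have $\theta>1$. By \eqref{ring}, if one exists, then a horizontal one
exists.

Let $E$ be bad, $\theta<2$ and $\zeta=x$. Take a component of $Z$ through $P$ on
which all linear forms vanish. It meets $E^-$ at points where $\zeta'$ and the
leading forms of all linear forms vanish. Since $E$ is bad, these equations include
$x=0$ and a non-trivial equation $c_1u^\alpha+c_2v^{r-\alpha}=0$. Interchanging $u$
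and $v$ if necessary, we may assume that $c_1\ne0$; for type A we take the equation
$y=0$. Then $\theta=1+\alpha\varphi$, and $v$ does not vanish on this component.

The linear forms are heavy if $rA^3\varphi'\le\alpha\theta$. For $\alpha\ge2$ this
follows from \eqref{rA}. For $\alpha=1$ and $\theta=1+i/r$ it reads
$rA^3\le(r+i)/(r-i)$. By the list, it fails only when
\begin{equation}\label{exception}
n\in\{2,5,8\},\qquad P=P_w,\qquad\{\theta\}=1/r .
\end{equation}
In all other cases the curve $\Lambda$ of Lemma~\ref{heavy} lies in the base locus
of $|A|$, and $v$ is not heavy. Hence
\begin{equation}\label{V}
ra_vA^3>\alpha+1/\varphi .
\end{equation}

\begin{lemma}
Proposition~\ref{linear} holds if $a_1\ge2$.
\end{lemma}

\begin{proof}
The point $P$ is an isolated common zero of coordinates of weight at most $N$.
Here $N=a_2$ if $P\in L_{tw}\not\subset X$. Otherwise $N=a_3$ if $P$ is a vertex
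and $w^2\in F$, and $N=\max(a_\zeta,a_u,a_v)$ in the remaining cases. These
coordinates are heavy if $rNA^3\max(\varphi,\varphi')\le\theta$.

By the list, $rNA^3\le(r+1)/(r-1)$ if $r\le4$, or $\tau=x$, or $P$ is not a vertex.
So in these cases $\theta<1$ by Lemma~\ref{heavy}. In general $rNA^3\le2$, which
excludes $\theta>2$, unless $n\in\{33,38\}$ and $P\in L_{tw}\subset X$. In that
case let $\theta>2$ and $v\in\{t,w\}$. Then $x,y,z$ are heavy. So is $v$, because
$ra_vA^3\le3$, and $ra_vA^3\varphi\le\theta$ for each of $r=5,7,8$ and each value
of $\{\theta\}$. Thus always $\theta<2$.

Let $E$ be bad. Then $P$ is a vertex, $\zeta=x$ and $a_\tau\ge2$. We have
$\alpha a_u\ge r+1$. Also $a_u/\varphi>a_u+1$, since $a_u>r$ if $\alpha=1$, and
$\varphi<1/2$ otherwise. So \eqref{V} gives
$$
d>a_\tau(r+a_u+2)\ge2(a_\tau+r+a_u)=2(d-a_v),
$$
which contradicts $d\ge2a_4$.
\end{proof}

For $a_1=1$ we need two more lemmas. In both, $P$ is a vertex with $\zeta=x$ and
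$\tau=y$, and $E\in\Sigma$ lies over $P$.

\begin{lemma}\label{K3}
Suppose that $m_jd_j\ge2$ for all $j$, and that $\nu_E(x)=\nu_E(y)=\theta$. Then
$2\theta^2\le rA^3$.
\end{lemma}

\begin{proof}
Write $\frac1k\M|_S=\sum(1-t_j)m_j\Gamma_j+\LL$ with $\LL\ne0$ mobile. Then
$0<t_{\max}\le2t_{\min}$ by Lemma~\ref{pencil}. The coordinates on $S$ at $P$ are
$u,v$. For the weights $(\varphi,\varphi')$, the curve $\Gamma$ has valuation
$\theta$, and $\frac1k\M|_S$ has valuation at least $\theta$. So $\LL$ has
valuation at least $t_{\min}\theta$, and
$t_{\max}A^3\ge\LL\cdot\Gamma\ge t_{\min}\theta^2/(r\varphi\varphi')$.
\end{proof}

\begin{lemma}\label{tail}
Suppose that $n\in\{5,13\}$, $v^rx\in F$, $u^2\mid\bar F$, $\varphi'=1/r$,
$\theta>2$ and $\nu_E(y)\ge\theta$. Then $\nu_E(x)\ne\theta-1$.
\end{lemma}

\begin{proof}
Otherwise $\zeta'=x-g(u,v)+\cdots$, where $g\ne0$ is a polynomial of weight
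$\theta-1$, and $\bar F$ has weight at least $\theta$. Let $L$ be the line
$x=y=u=0$, and $S_y$ the surface $y=0$. Along $L$, solve $F=0$ on $S_y$ for $x$ as
a power series in $u$. This series has weight at least $\theta-1$. Its terms of
weight $\theta-1$ contain only negative powers of $v$, because $\deg_v\bar F<r$.
So they do not cancel $g$.

Hence the leading form of $M|_{S_y}$ is the $k$-th power of a series whose order in
$u$ is at most $(\theta-1)/\varphi$. Thus $\frac1kS_y\cdot M=\mu L+Z'$, where
$L\not\subset Z'$ and $\mu\le(\theta-1)/\varphi$. This cycle meets $E$ with
multiplicity at least $\theta/\varphi$, and $E\cdot L\le1$. One of $x,u$ is
non-zero on each component of $Z'$. Therefore
$$
A^3\ge\frac{\mu}{ra_v}+\frac{\varphi}{a_u}\Big(\frac\theta\varphi-\mu\Big)
\ge\frac1{a_u}+\frac{\theta-1}{(r-1)a_v}.
$$
This is false for $n=5$, where $a_u=1$, and for $n=13$, where $a_u=3$.
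\end{proof}

\begin{lemma}
Proposition~\ref{linear} holds if $a_1=1<a_2$.
\end{lemma}

\begin{proof}
It suffices to exclude bad divisors. Indeed, over a point of type A every divisor
of $\Sigma$ with $\theta>1$ is bad, and for type B we can apply Lemma~\ref{K3} and
\eqref{rA}. So let $E$ be bad, with $E^-$ not bad. By Lemma~\ref{local} and
\eqref{balance}, the general surface $S$ dominates the base of $\rho$.

\emph{Type A.} Here $\theta=1+i/r<2$, and $P$ is a vertex by \eqref{V}. The curve
$\Gamma$ has one smooth branch at $P$, say on $\Gamma_1$. So $\Lambda=\Gamma_1$,
and $\zeta'$ is a linear form. Since $E\cdot\Lambda\le1/(r\varphi')$,
Lemma~\ref{heavy} gives
\begin{equation}\label{A1}
d_1(r+i)<di .
\end{equation}
If the equation of $\Gamma_1$ is not a coordinate, then $d_1\ge r+a_\tau$ and
$d_1\ge2a_v$. This gives $2d_1\ge d$, contrary to \eqref{A1}. So $d_1=a_\tau$ and
$\deg\Gamma_1=1/(ra_v)$.

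Write $\frac1k\M|_S$ as in the proof of Lemma~\ref{K3}, and put $\mu=(r+i)/(r-i)$.
For the weights $(\theta,\varphi')$ of the coordinates $x,v$ on $S$, the system
$\LL$ has valuation at least $t_1\theta>0$. So both $(\LL\cdot\Gamma_1)_P$ and
$(\LL^2)_P$ are at least $t_1\mu/r$. Lemma~\ref{pencil} now gives
\begin{equation}\label{A2}
\mu(a_\tau-1)a_v<d-1 .
\end{equation}
The inequality is strict, since equality would give
$\LL^2=t_1^2\mu/r=(\LL^2)_P$, and $S$ would not dominate the base.
\footnote{The lower bound for $(\LL^2)_P$ used here is $t_1^2\mu/r$; the bound
$t_1\mu/r$ of the previous sentence is used only for $(\LL\cdot\Gamma_1)_P$ and for
$(\LL^2)_P/t_1$.}

Together, \eqref{A1} and \eqref{A2} give $a_\tau+(a_\tau-2)a_v\le r$. Since
$a_v\ge r-1$, we get $a_\tau=2$. As $X$ contains the line $\Gamma_1$, the list
leaves $(n,r)=(7,2),(7,3),(12,4),(13,3)$. In these cases no $i$ satisfies both
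inequalities.

\emph{Type B, $\theta<2$.} Now \eqref{V} reads $d>a_u(\alpha+1/\varphi)$. By the
list, $\alpha=1$, $\varphi'=1/r$, and $(n,r)$ is one of
$$
(13,2),\ (20,3),\ (20,4),\ (30,3),\ (31,5),\ (50,3).
$$
In all these cases $u$ is heavy, so $\Lambda$ is the line $x=y=u=0$.
Quasismoothness leaves $(13,2)$ and $(20,4)$, and gives $v^rx\in F$. Then
$\nu_E(y)\ge\theta$, and $\zeta'$ does not involve $v$. Since $E$ is bad, we can
take $\zeta'=u+cxs$, which is a global coordinate. For this monomial valuation
$v^rx\in\ini F$, so $G=\ini F$. We have $p(y)=0$, and $p>0$ for the other
coordinates. Lemma~\ref{initial} gives $R\subset\CC[y]$, which is absurd.

\emph{Type B, $\theta>2$.} Lemma~\ref{K3} for $E^-$ gives $\nu_E(y)\ge\theta$. So
$\nu_E(x)=\theta-1$, and $x,y$ are heavy. We may assume that
$\varphi'/a_v\le1/(a_u+a_v)$. Since $d/(a_u+a_v)\le2+1/r\le\theta$, the coordinate
$u$ is heavy. So $\Lambda$ is the line $x=y=u=0$, and $d\varphi>\theta a_u$.

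It follows that a monomial $s^ev^\beta u$ of degree $d$ has valuation less than
$\theta$, so it does not occur in $F$. Thus $u^2\mid\bar F$, and $F_x,F_y$ have no
common zeros on $\Lambda$. Hence $r$ and $a_v$ both divide $d-1$, and
$n\in\{13,20,24,50\}$. The inequality $d\varphi>\theta a_u$ leaves only $n=13$,
$P=P_w$, $u=t$, $\theta=13/5$. This contradicts Lemma~\ref{tail}.
\end{proof}

\begin{lemma}
Proposition~\ref{linear} holds if $a_2=1$.
\end{lemma}

\begin{proof}
All points are of type A, so every $E\in\Sigma$ with $\theta>1$ is bad. We claim
that it satisfies $\nu_E(\tau)>\theta$, where $\tau$ is a linear form.

Suppose that \eqref{exception} holds. For $\theta=2+1/r$ we have $\epsilon=1/r$,
and $x,y,z,t$ are heavy. So $\theta=1+1/r$. Write $F=w^2\tau+wf+g$. If
$\nu_E(\tau)\le\theta$, then $f$ is non-zero on the line $\tau=\zeta'=0$. The
Kawamata blow up of $P$ is crepant over a double cover of $\PP(1,1,1,a_3)$, which
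is unramified at the generic point of this line. Its involution takes $\M$ to a
system of the same degree that gives a canonical pair. It takes the center of $E$
to a curve on $X$. This contradicts Lemma~\ref{curves} and our assumption.

Otherwise $n=5$, $L_{tw}\subset Z$ and $\varphi'=1/r$. Choose coordinates with
$F=s^my+v^rx+\cdots$, where $\{s,v\}=\{t,w\}$, $\tau=y$, and $u$ is the third
linear form. Then $u^2\mid\bar F$. Let $\theta<2$. Then $\nu_E(y)\ge\theta$, and
$\zeta'$ is a combination of $x$ and $u$. If it involves $u$, then
$v^rx\in\ini F$, and Lemma~\ref{initial} gives $R\subset\CC[\zeta',y]$. So
$\zeta'=x$. Now induction on $\theta$, using Lemmas~\ref{tail} and~\ref{K3} in
turn, gives $\nu_E(x)\ge\theta$ and $\nu_E(y)>\theta$. The claim is proved.

So the tangent coordinate at $P_w$ has $\nu_E\ge a_E$ for all $E\in\Sigma$,
strictly if $E$ is a bad divisor over $P_w$. By \eqref{balance}, no such divisor is
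horizontal. Then the same argument applies to $P_t$.
\end{proof}

The next two lemmas identify $\rho$ once $R$ contains enough coordinates.

\begin{lemma}\label{standard}
If $R$ contains all coordinates of weight at most $a_2$, then $\rho$ is as in
Example~\ref{ex:main}.
\end{lemma}

\begin{proof}
We have $t\notin R$, since $K$ has transcendence degree $2$. So $a_2<a_3$, and it
remains to exclude $n=60,75,84,87,93$. Take a horizontal divisor with $p(t)>0$.
Then $p(\mu)\le1+p(t)+p(w)$ for all $\mu\in F$. This is impossible, because $F$
contains $t^4$ and $w^2t$ for $n=60$, $t^4$ and $w^3$ for $n=84$, and $t^5$ and
$w^2$ in the other cases.
\end{proof}

In particular, Theorem~\ref{main} holds for $a_2=1$. From now on $a_2\ge2$.

\begin{lemma}\label{tangent}
Let $\nu_\theta$ be horizontal with $\theta\ge1/a_2$. Suppose that $y,\tau\in R$
and $a_3\le a_\tau\le6$. Then $\rho$ is as in Example~\ref{ex:table}.
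\end{lemma}

\begin{proof}
The point $P$ is a vertex, and we can take $u=y$. Then $p(s),p(v)>0$, and all
$\mu\in F$ satisfy
$$
p(\mu)\le mp(s)=1+p(s)+p(v).
$$
The fibers of $(x:y:\tau)$ are not rational, so $F$ is neither linear in $s$ or in
$v$ nor quadratic in $s,v$. Hence $\{p(s),p(v)\}$ is $\{1,1\}$, $\{1,2\}$ or
$\{2,3\}$. So either $m=3$ and $F$ is cubic in $s,v$, or $m\in\{2,4\}$ and $F$ has
degree $4$ for the weights $(4/m,m/2)$ of $s,v$. We can take the coefficient of
$s^m$ as $\tau$.

By the list, the solutions of $d=ma_s+a_\tau$ are those in the table, together with
$$
z^4t\ (n=16,33),\quad w^2t\ (n=27),\quad z^3w\ (n=13,15),\quad
t^2w\ (n=12,13,15).
$$
In the first two cases $w^2z\in F$ or $z^5\in F$ violates the bound on the degree.
In the last two cases $F\in(w)+(x,y)^2$, so $X$ is not quasismooth. The same bound
gives the conditions in the table.
\end{proof}

\section{Case $a_1=1$.}\label{s:one}

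We have $x,y\in R$. By Lemma~\ref{standard}, we may choose a horizontal divisor
$E=\nu_\theta$ such that $p>0$ for some coordinate of weight $a_2$. Then
$1/a_2\le\theta<1$, and $p>0$ for each of $z,t,w$ other than $\tau$.

The map $\rho$ induces an elliptic fibration on the minimal resolution of the K3
surface $S$. Call the preimage of $\Gamma$ the \emph{boundary}. Since $x^k\in R_k$,
the boundary contains a fiber $\Phi$. Let $h$ be a function with polar divisor
$\Phi$. It is a polynomial in $z,t,w$ of weighted degree at most
$$
c=\max_j\big\lceil\mult_{\Gamma_j}\Phi/m_j\big\rceil .
$$
By Kodaira's classification $c\le6$, and $c\le3$ unless $\Phi$ is of type
$\tilde E_7$ or $\tilde E_8$.

The function $h$ has order $0$ along the horizontal curve $E\cap S$. The relations
between the leading terms of $z,t,w$ along this curve are generated by
$G(1,\lambda,z,t,w)$, which has weighted degree $\deg G$. Suppose that
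\begin{equation}\label{small}
c<\deg G,\qquad c<a_2+a_3 .
\end{equation}
Then all monomials of $h$ have $p\le0$, as in Lemma~\ref{initial}, and none of them
involves two variables. So $P$ is of type A and $h\in\CC[\tau]$. Thus $\tau\in R$
and $a_3\le a_\tau\le6$, and Lemma~\ref{tangent} applies.

It remains to prove \eqref{small}. For type A we have $\deg G\ge a_2+a_3$. For type
B we have $\deg G=lr+1$, and $G$ contains a power $u^\alpha$ or $v^{r-\alpha}$ with
exponent at least $2$. So if $\deg G\le6$, then either $n=12$ and $G=ty+z^2$ up to
scaling, or $n\in\{13,29\}$ and $\deg G=6$. Hence \eqref{small} can fail only if
$c\ge4$ and
$$
n\in\{7,9,11,12,13,15,16,21,29\}.
$$

If $c\ge4$, the boundary has at least nine components, since it contains $\Phi$ and
a horizontal curve. When $\Gamma$ is reduced, it consists of the components of
$\Gamma$ and $\sum(r-1)$ exceptional curves. For $n=7,11,15,21,29$, the curve
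$\Gamma$ is reduced with at most two components, and $\sum(r-1)\le6$. For
$n=9,12,13,16$ we have $\sum(r-1)=7$, and $\bar F$ is irreducible for $n=16$. So
$n\in\{9,12,13\}$, and $\bar F$ is reducible.

The table lists the reducible $\bar F$, up to coordinate changes and non-zero
coefficients. It gives the dual graph of the boundary, and the largest $c$ arising
from a subgraph $\tilde E_7$ or $\tilde E_8$. Here $T(a,b,e)$ is a tree with one
branch vertex and arms of $a,b,e$ vertices. The tree $H_j(a,b;a',b')$ has two branch
vertices with $j$ vertices between them, and arms of $a,b$ and $a',b'$ vertices.
$$
\begin{array}{c|l|l|c}
n&\bar F&\text{graph}&c\\ \hline
9&t(z^3+w^2+tw)&H_0(1,2;2,2)&\text{none}\\
9&tw(t+w)&T(3,3,3)&3\\
12&w(wz+z^3+t^2)&H_0(1,2;1,3)&4\\
12&z(w^2+wz^2+zt^2)&H_0(1,1;1,4)&\text{none}\\
12&zw(w+z^2)&T(2,2,5)&4\\
13&w(t^2+z^3)&H_1(1,2;1,2)&\text{none}\\
13&t(wt+z^4)&T(2,3,3)&3\\
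13&z(wz^2+t^3)&T(2,2,4)&\text{none}\\
13&zt(t^2+z^3)&T(1,3,5)&3\\
13&wt^2&T(1,4,4)&2\\
13&zt^3&T(1,2,7)&2
\end{array}
$$
In the last two rows the branch vertex is the multiple component, which carries one
extra singular point of $S$. So $c\ge4$ only if $n=12$ and $c=4$. Then
$a_2+a_3=5$. Moreover $G=ty+z^2$ requires $t^2w\notin F$ and $z^2t^2\in F$, which
is the fourth row. Thus \eqref{small} always holds, and Theorem~\ref{main} is
proved for $a_1=1$.

\section{Case $a_1\ge2$, forms of small degree.}\label{s:RR}

Extract the divisors in $\Sigma$, and run the minimal model program for the pair
with a coefficient slightly larger than $1/k$. Since $\M$ is mobile, all steps are
flips. We get a terminal $\mathbb{Q}$-factorial threefold $Y$ on which $B=-K_Y$ is
nef, and $H^0(Y,mB)=R_m$ by \eqref{ring}. By log abundance \cite{KMM}, the divisor
$B$ defines a morphism $\pi\colon Y\to T=\operatorname{Proj}R$ with general fiber
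$C$. Take for $B$ the divisor of $x$. Then $B=\pi^*H$ for an ample
$\mathbb{Q}$-divisor $H$.

\begin{lemma}\label{vanishing}
For $m\ge0$ we have $\dim R_m\ge\chi(mB)$. Equality holds for $m\le3$, and also for
$m\le5$ if $\dim R_2=1$.
\end{lemma}

\begin{proof}
Take resolutions $W\to Y$ and $T'\to T$ with a morphism $f\colon W\to T'$. We may
assume that $f^*H$ has normal crossing support, and that no divisor of $X$ maps to a
point of $T'$. Put $j=m+1$ and $D=K_W+\lceil jf^*H\rceil$. Then
$H^i(Y,mB)=H^i(W,D)$ by relative Kawamata--Viehweg vanishing. By
\cite[Corollary~10.15]{Ko}, the sheaves $R^if_*\mathcal{O}(D)$ are torsion free and
have no higher cohomology. So $H^i(Y,mB)=0$ for $i\ge2$.

By duality, $R^1f_*\mathcal{O}(D)=\mathcal{O}(K_{T'}+\lceil jH\rceil)$ in
codimension one. So if $H^1(Y,mB)\ne0$, there is a $2$-form $\eta\ne0$ on $T'$ with
divisor at least $-\lceil jH\rceil$. Let a divisor of $X$ lie with multiplicity $\mu$
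over a curve that has coefficient $\gamma$ in $H$. Along this divisor $f^*\eta$ has
order at least $\mu-1-\mu\lceil j\gamma\rceil\ge-j\mu\gamma$. Hence $x^jf^*\eta$ is
a regular $2$-form of weight $j$ on the punctured cone over $X$, and it is killed by
the Euler field.

The cone is a four-dimensional isolated hypersurface singularity, so $\Omega^i$ has
depth at least $4-i$ at the vertex \cite{Gr}. For $j\le6<d$, our form is therefore
the contraction of the Euler field with a polynomial $3$-form $\beta$ of weight $j$.
Thus $j\ge1+a_1+a_2\ge5$ and $a_1=2$. Every such $\beta$ can be written as
$x^edx\wedge dy\wedge dg$ for a form $g$ and a suitable coordinate $y$ of weight $2$.
Since $f^*\eta$ annihilates the tangent vectors to $C$, the function $y/x^2$ is
constant on $C$. So $\dim R_2\ge2$.
\end{proof}

The following use of baskets is modelled on \cite{CC,Kw}.

\begin{proposition}\label{degrees}
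One of the following holds.
\begin{enumerate}
\item[(a)] There is $c\le6$ such that $R_c\not\subset\CC[x,g]$ for every form
$g\in R$.
\item[(b)] We have $\dim R_5=1$, and $\dim R_c\ge3$ for $c=7$ or $c=8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\{(q,r)\}$ be the basket of $Y$, where $q\le r/2$ is prime to $r$. Since
$B^3=0$, Reid's formula \cite{Re} gives
$$
\delta(m):=\chi(mB)-\chi((m-1)B)
=2-\sum\frac{\overline{mq}\,(r-\overline{mq})}{2r},
$$
where the bar denotes the residue modulo $r$. Lemma~\ref{vanishing} gives
$\delta(1)=0$ and $\delta(2),\delta(3)\ge0$. It also gives
$\delta(4),\delta(5)\ge0$ if $\delta(2)=0$. Put
\begin{gather*}
\mathcal{B}_2=4\times(1,2),\qquad\mathcal{B}_3=3\times(1,3),\qquad
\mathcal{B}_4=\{(1,2),(1,4),(1,4)\},\\
\mathcal{B}_5=\{(1,5),(2,5)\},\qquad\mathcal{B}_6=\{(1,2),(1,3),(1,6)\}.
\end{gather*}
We claim that the basket is $\mathcal{B}_b\cup\mathcal{B}_c$ with
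$2\le b\le c\le6$, or $\{(1,7),(2,7),(3,7)\}$, or $\{(1,2),(1,4),(1,8),(3,8)\}$.

From $\delta(1)=0$ we get $\delta(2)=\sum q-6$ and
$\sum q(r-2q)/r=8-\sum q$. If $\sum q=8$, then $b=c=2$. If $\sum q=7$, the last sum
is $\frac13+\frac13+\frac13$, $\frac12+\frac12$, $\frac25+\frac35$ or
$\frac13+\frac23$. This gives $b=2$ and $c=3,4,5,6$.

Let $\sum q=6$. Then the sums of $q|3q-r|/r$ over $3q>r$ and over $3q<r$ are equal,
and $\delta(3)=2-e$, where $e=\sum\max(3q-r,0)$. If $e=0$, then $b=c=3$. If $e=1$,
the first sum is $q/(3q-1)$, so the second is $\frac14+\frac14$, $\frac25$ or
$\frac12$. This gives $b=3$ and $c=4,5,6$.

If $e=2$, then $\delta(4)=\sum_{3q<r}\min(q,r-3q)-2\ge0$. This leaves the following
possibilities, completed by points $(1,3)$.
$$
\begin{array}{l|l}
\text{points with }3q>r&\text{second sum}\\ \hline
(1,2),(1,2)&4\cdot\frac14,\quad\frac14+\frac14+\frac12,\quad\frac12+\frac12,\quad
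\frac14+\frac34,\quad\frac3{10}+\frac7{10}\\[2pt]
(1,2),(2,5)&\frac14+\frac14+\frac25,\quad\frac25+\frac12\\[2pt]
(2,5),(2,5)&\frac25+\frac25\\[2pt]
(1,2),(3,8)&\frac14+\frac58\\[2pt]
(3,7)&\frac27+\frac47
\end{array}
$$
The last two entries of the first row have $\delta(5)=-1$. The other entries are as
claimed.

For $\mathcal{B}_b\cup\mathcal{B}_c$ we have
$\chi(mB)=1+\lfloor m/b\rfloor+\lfloor m/c\rfloor$. So $\dim R_m=1$ for $m<b$, and
$\dim R_c>1+\lfloor c/b\rfloor$. This gives (a). The two remaining baskets give
(b).
\end{proof}

\section{Case $a_1\ge2$, end of the proof.}\label{s:two}

Let $n=19$. At a point of index $2$ the forms $x,z,t$ would be heavy for
$\nu_{1/2}$, contrary to Lemma~\ref{heavy}. So $\Sigma$ contains $\nu_{1/3}$ at a
point of index $3$. There $w^3\in\ini F$, so $R\subset\CC[x,y,\tau]$ by
Lemma~\ref{initial}, and $\rho$ is as in Example~\ref{ex:table}. Similarly, if
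$n\in\{22,37\}$ and $P_t$ is a center, then $w^2\in\ini F$ for $\nu_{1/r}$, and
$R\subset\CC[x,y,z]$. We exclude these cases.

By Lemma~\ref{standard}, we may choose a horizontal divisor $\nu=\nu_\theta$ in one
of two ways.
\begin{enumerate}
\item[(I)] Some coordinate $y$ of weight $a_1$ lies in $R$, and $p(z)>0$.
\item[(II)] No coordinate of weight $a_1$ lies in $R$, and $p(y)>0$. If $a_1=a_2$,
we take for $y$ the tangent coordinate at the point of index greater than $a_1$.
\end{enumerate}
All coordinates other than $x$, $\tau$, and $y$ in case (I), have $p>0$. In case
(I), alternative (a) of Proposition~\ref{degrees} holds. Indeed, (b) would give
$n\in\{84,93\}$ and $z\in R$.

\begin{lemma}\label{nocancel}
Let $g\in R_c$ and $G\nmid\ini g$. Then $g\in\CC[x,y,\tau]$ in case {\rm(I)}, and
$g\in\CC[x,\tau]$ in case {\rm(II)}. If $\deg G\le6$, then $p(\tau)\ge0$.
\end{lemma}

\begin{proof}
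By Lemma~\ref{initial}, we may assume that $p(\tau)<0$. In case (I) we then have
$\tau\in\{t,w\}$ and $a_1<a_2$, so $a_2+a_\tau>6$. In case (II) with $a_1\ge4$ we
have $a_1+a_\tau>8$. In both cases the claims follow from degrees. It remains to
exclude case (II) with $a_1\le3$.

Here $P$ is a vertex and $\tau\ne x,y$. Write $\theta=i/r$ and $a_u+a_v=\lambda r$,
and assume that $\varphi/a_u\le1/(\lambda r)$. A $u$-monomial gives
\begin{equation}\label{bound}
\nu(\tau)\le\theta+1+\frac{a_\tau+r-1}{\lambda r}.
\end{equation}
Since $\nu(\tau)\ge\theta a_\tau+1$, we get $(i\lambda-1)(a_\tau-1)\le r$. If
$a_1=a_2$, then $r=a_\tau=a_1$, and this is false for each of $n=18,22,28$.

So $a_\tau>a_1$. Since $ia_1\ge r$, we get $\lambda=1$ and $y\in\{u,v\}$. By the
list, $(n,\theta)$ is one of
$$
(33,\tfrac47),\ (45,\tfrac38),\ (48,\tfrac59),\ (58,\tfrac4{10}),\
(74,\tfrac5{13}).
$$
In each case every $y$-monomial has valuation less than $2$, whereas
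$\theta a_\tau+1>2$.
\end{proof}

\begin{lemma}
If $\deg G\ge7$, then $\rho$ is as in Example~\ref{ex:table}.
\end{lemma}

\begin{proof}
In case (I), the ring $R$ contains an element of $\CC[x,y,\tau]\setminus\CC[x,y]$
of degree at most $6$. Since $K$ is algebraically closed in $\CC(X)$, we have
$\tau\in R$, and Lemma~\ref{tangent} applies.

In case (II), alternative (a) contradicts Lemma~\ref{nocancel}. So (b) holds, and
the polynomials $\ini g$ with $g\in R_c$ span a space of dimension at least $3$. The
multiples of $G$ contribute at most one dimension. So $\tau\in R$ with $a_\tau\ge6$,
and $\deg G\le8$. Then $r=2$, $a_\tau=6$ and $\nu(\tau)=6\theta$. This contradicts
\eqref{bound}, which holds whenever $\tau\ne x$.
\end{proof}

\begin{lemma}
If $\deg G\le6$, then $\rho$ is as in Example~\ref{ex:sporadic}.
\end{lemma}

\begin{proof}
We have $r+a_\tau\le6$, so $\theta<1$ by Proposition~\ref{linear}. Since
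$p(\tau)\ge0$, every monomial of $G_0$ that is free of $s$ involves a coordinate
other than $x$. Below we omit non-zero coefficients in $G$.

\emph{Let $\tau=x$.} Then $G_0$ has valuation $\theta$ and contains a pure power.
By the list, $(n,\theta)$ is $(32,\frac23)$, $(49,\frac25)$, $(49,\frac45)$ or
$(64,\frac35)$. The forms $x,y,t$ are heavy, and so is $w$ for $n=32$. This
contradicts Lemma~\ref{heavy}. Hence $a_\tau\ge2$.

In each remaining case where we use it, either $\tau=y$ in case (I), or $n=23$ and
$p(\tau)>0$. Then Proposition~\ref{degrees} and Lemma~\ref{nocancel} give
\begin{equation}\label{g}
g\in R_c\quad\text{with}\quad\ini g=x^eG,\ c\le6,\qquad\text{or}\quad
\ini g=yG,\ c=8 .
\end{equation}
The second possibility arises only for $n=23$, $\deg G=6$ and alternative (b). In
that case the three independent initial forms must be $x^8$, $x^2G$ and $yG$.

\emph{Let $r=2$.} We can take $v=w$. A $w$-monomial has valuation at most $3/2$, and
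$\nu(\tau)\ge1$. So it occurs in $\ini F$, and $G$ involves $w$. Hence
$n\in\{18,23\}$, $wx\in G$ and $\deg G=6$. The line $x=u=\tau=0$ lies in $X$, and
$w^2\tau\in F$. For $n=18$ this means that we are in case (I) with $\tau=y$. For
$n=23$ we have $s=y$ and $p(\tau)=1$.

Take $g$ as in \eqref{g}, and put $s=1$. On the line we have
$$
F_\tau=1+c_1w^2,\quad F_x=c_2w,\quad g_\tau=1,\quad g_x=c_2w,
$$
where $c_1c_2\ne0$. So the expansion of $g$ in $x,u,w$ contains $xw^3$. Thus
$\nu(g)\le2<c\theta$, a contradiction.

\emph{Let $r=3$.} If $a_\tau=3$, then $n=28$. Then $\ini F$ contains a $t$-monomial
for $\theta=1/3$, and $w^3$ for $\theta=2/3$. Both give $\deg G\ge9$. So $a_\tau=2$,
$n=23$, $P=P_z$ and $G=zy+xt+\cdots$. For $\theta=2/3$ the monomial $w^2t\in F$ has
the same valuation as $xt$, which is impossible. So $\theta=1/3$, we are in case (I),
and $z^3w,z^2t^2\notin F$.

The monomials of $G$ have $p=1$. So for $g$ as in \eqref{g} we get
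$g-x^eG\in\CC[x,y]$, and $G\in R$. The form $h$ of Example~\ref{ex:sporadic} differs
from $G$ by an element of $\CC[x,y]$. So $\rho$ is as in that example.

\emph{Let $r=4$.} Then $\tau=y$ and $n\in\{23,52\}$. If $\theta=1/2$, or if $n=52$
and $\theta=3/4$, then $w^2\in G$, which is impossible. If $\theta=1/4$, then $n=52$
by our choice of $\nu$. Then $G=zy+xt+\cdots$ and $z^3t^2\notin F$, and we get
Example~\ref{ex:sporadic} as before.

Finally, let $n=23$ and $\theta=3/4$. Then $G=ty+z^2$ and $p(y)=1$. On the curve
$x=z=0$ the coordinate $y$ has order $2$ in $w$, since $w^2t\in F$. So the form $g$
of \eqref{g} has order $2$ or $4$ there. Thus $\nu(g)\le3<c\theta$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
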